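\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\title{How Many Justifications Does Choice Require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
In the justifiability model of \citet{ridout2020}, a decision maker picks his favorite alternatives among those that some acceptable order ranks first. Ridout's representation theorem says when suitable orders exist. I determine how many are needed. On $n\geq 4$ alternatives, the same axioms deliver a representation with at most $\binom{n-1}{\lfloor (n-1)/2\rfloor}$ orders if the true preference has a unique best alternative, and at most $2\binom{n-2}{\lfloor (n-2)/2\rfloor}$ otherwise. The bound is attained for every true preference. A special case gives the exact maximum convex dimension of a convex geometry on $n$ points. For each $k$, I also characterize the behavior that $k$ orders can explain, whether or not the true preference is observed. Finding the least $k$ is NP-hard even with complete data.
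\end{abstract}

\section{Introduction}

A decision maker (DM) who wants his choices to look principled may need more than one principle. He cites equity when equity favors what he wants, and merit when merit does. \citet{ridout2020} models such a DM by a true preference and a set of orders, called justifications. From each menu he takes the best items that some justification ranks first. Ridout's main theorem characterizes this behavior by two axioms, Optimization and Irrelevance of Unjustifiable Alternatives (IUA). Its proof admits every order that the data do not rule out. It therefore shows which principles the DM might accept, but leaves open how many he must use.

The number can be large. Consider a manager with ten applicants, one of whom is his friend. He hires the friend against any four rivals, but never against five. Each group of four then calls for its own justification, because an order that put the friend above two different groups would let him be hired against five rivals. This manager needs $\binom{9}{4}=126$ justifications. A manager who treats two equally liked friends in this way needs $2\binom{8}{4}=140$.

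Theorem \ref{thm:bound}, the main result, shows that these examples are the worst possible. For every finite domain and every true preference, it gives the exact number of justifications that Optimization and IUA guarantee to be enough. That number depends only on the size of the domain and the number of best alternatives. The difficult case is a tie at the top. It includes the classical decomposition of path-independent choice into orders \citep{aizerman1981}, where the best earlier bounds I know differ by a factor of about two. I close that gap with a Sperner-type inequality for antimatroids.

Section \ref{sec:k} turns from the worst case to an individual DM. Theorem \ref{thm:k} adds one axiom to Ridout's two and characterizes the model with at most $k$ justifications, for every $k$ and on domains of any cardinality. The axiom asks that a graph of pairwise conflicts between choices be $k$-colorable. Theorem \ref{thm:hard} shows that the resulting problem is NP-complete, although it is tractable for path-independent choice.

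Section \ref{sec:less} weakens the assumptions on what the analyst sees. Theorem \ref{thm:canonical} constructs, from menus of at most three items, one preference that can replace the true preference in every representation. The bound and the characterization thus carry over to unobserved preferences, for choice correspondences as well as choice functions. The bound also holds when some menus are missing. Section \ref{sec:lit} discusses earlier work, and the Appendix contains the proofs.

\section{General model}
\subsection{Setup and notation}

The primitives are those of \citet{ridout2020}. There is a nonempty set $\A$ of alternatives and a complete, transitive \emph{true preference} $\succsim$ on $\A$. A \emph{menu} is a nonempty finite subset of $\A$, and $c$ selects a nonempty set $c(A)\subseteq A$ from each menu $A$. An \emph{order} always means a total order on $\A$. I write $\sigma(A)$ for the item of $A$ that the order $\sigma$ ranks first, and abbreviate $A\cup\{a\}$ and $A\setminus\{a\}$ to $A+a$ and $A-a$.

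\begin{definition}[Representation]
A nonempty set $\M$ of orders represents $(\succsim,c)$ if, for every menu $A$,
\[c(A)=\argmax(M(A),\succsim),\qquad\text{where } M(A):=\{\sigma(A):\sigma\in\M\}.\]
The members of $\M$ are called justifications.
\end{definition}

Two sets appear throughout:
\[L(a):=\{x\in\A: a\succsim x\},\qquad U(A):=\{a\in A\setminus c(A): a\succsim b\text{ for all }b\in c(A)\}.\]
The DM passes over the items in $U(A)$ although he likes them at least as much as what he takes. They are revealed to be unjustifiable in $A$.

\subsection{Axioms and the sharp bound}

In this notation, Ridout's axioms read as follows.

\begin{axiom}[Optimization]
If $a,b\in c(A)$, then $a\sim b$.
\end{axiom}

\begin{axiom}[IUA]
If $a\in U(A)$ and $B\supseteq A$ is a menu, then $c(B-a)=c(B)$.
\end{axiom}

Theorem 3.1 of \citet{ridout2020} states that a representation exists if and only if both axioms hold. To strengthen it, let
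\[W(r):=\binom{r}{\lfloor r/2\rfloor},\qquad J(n,t):=\max_{1\leq m\leq t} m\,W(n-m).\]
The term $m\,W(n-m)$ comes from a manager with $m$ friends among $n$ applicants. Evaluating the maximum gives
\begin{equation}\label{eq:J}
J(n,t)=\begin{cases}
W(n-1)&\text{if } t=1,\\
3&\text{if } n=t=3,\\
2W(n-2)&\text{otherwise.}
\end{cases}
\end{equation}

The proof of the upper bound looks at the minimal sets of items that must head a justification for a given item to be reached. Nested sets of this kind can share a justification, so the task is to bound a family of them in which no two are nested. I build an order at random and count the members of the family that it comes within one item of completing. If there are $m$ of these, then $m$ distinct items are never eligible to be placed. The construction effectively runs on $n-m$ items, and this produces the term $m\,W(n-m)$.

\begin{theorem}\label{thm:bound}
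Suppose that $\A$ has $n$ elements, exactly $t$ of which are $\succsim$-best.
\begin{enumerate}
\item $(\succsim,c)$ satisfies Optimization and IUA if and only if it has a representation with at most $J(n,t)$ justifications.
\item For every such $\succsim$, there is a $c$ for which the axioms hold and every representation has at least $J(n,t)$ justifications.
\end{enumerate}
\end{theorem}

If the DM is indifferent among all alternatives, then $c=M$. The correspondences of this form are the path-independent ones, those with $c(A\cup B)=c(c(A)\cup c(B))$ for all menus $A,B$ \citep{aizerman1981}. They are also the extreme-point operators of convex geometries \citep{koshevoy1999}, and the least number of orders is the \emph{convex dimension} of the geometry. Setting $t=n$ gives the following.

\begin{corollary}\label{cor:cdim}
For $n\geq 4$, every path-independent correspondence on $n$ alternatives is the union of the maximizers of at most $2W(n-2)$ orders, and some require that many. Equivalently, the largest convex dimension of a convex geometry on $n$ points is $2W(n-2)$.
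\end{corollary}

The table compares these values with the bound $W(n)$ that follows from Sperner's theorem. For $n\geq4$, a tie at the top raises the worst case exactly when $n$ is even.
\begin{center}
\begin{tabular}{l|rrrrrrr}
$n$&4&5&6&7&8&9&10\\\hline
unique best alternative&3&6&10&20&35&70&126\\
several best alternatives&4&6&12&20&40&70&140\\
Sperner bound $W(n)$&6&10&20&35&70&126&252
\end{tabular}
\end{center}

\subsection{Respecting dominance}

An analyst may insist that every justification rank $a$ above $b$ whenever $a\succ_D b$, for a given dominance relation $\succ_D$. Proposition 3.1 of \citet{ridout2020} says when such a \emph{$D$-monotone} representation exists. The requirement does not raise the bound.

\begin{corollary}\label{cor:dom}
In the setting of Theorem \ref{thm:bound}, if $(\succsim,c)$ has a $D$-monotone representation, then it has one with at most $J(n,t)$ justifications.
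\end{corollary}

\section{A fixed number of justifications}\label{sec:k}
\subsection{Conflicts}

To count the justifications a particular DM needs, it is enough to look at choices that stretch a justification as far as it will go. The next two definitions take $\A$ to be finite.

\begin{definition}[Critical choice]
A pair $(b,B)$ is a critical choice if $B$ is maximal under inclusion among the menus that satisfy $B\subseteq L(b)$ and $b\in c(B)$.
\end{definition}

Suppose one justification accounts for two critical choices $(b,B)$ and $(b',B')$, and that it ranks $b$ above $b'$. Then it ranks $b$ above all of $B'$. Since $B$ cannot be enlarged, it must already contain every item of $B'$ that is no better than $b$.

\begin{definition}[Conflict]
For critical choices, write $(b,B)\to(b',B')$ if $B'\cap L(b)\subseteq B-b$. Two distinct critical choices conflict if the arrow holds in neither direction. The conflict graph has the critical choices as vertices and the conflicting pairs as edges.
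\end{definition}

\begin{example}
Let $a\succ b\succ d$. The DM picks $a$ from $\{a,b\}$ and $\{a,d\}$, and picks $b$ from $\{b,d\}$ and $\{a,b,d\}$. The critical choices are
\[(a,\{a,b\}),\quad (a,\{a,d\}),\quad (b,\{b,d\}),\quad (d,\{d\}).\]
The first conflicts with the second and third, and there are no other conflicts. So two justifications are needed. The orders $d,a,b$ and $b,a,d$, listed from the top, suffice.
\end{example}

\subsection{Axiomatization}

\begin{axiom}[$k$-Consistency]
For every nonempty finite $Y\subseteq\A$, the conflict graph of the restriction of $(\succsim,c)$ to $Y$ is $k$-colorable.
\end{axiom}

Conflicting choices need different justifications, so the axiom is necessary. It is sufficient because pairwise conflicts are the only obstacle: any collection of critical choices without a conflicting pair can be served by a single justification.

\begin{theorem}\label{thm:k}
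Let $\A$ be arbitrary and let $k$ be a positive integer. Then $(\succsim,c)$ has a representation with at most $k$ justifications if and only if it satisfies Optimization, IUA and $k$-Consistency. If $\A$ is finite and a representation exists, the least number of justifications is the chromatic number of the conflict graph.
\end{theorem}

For instance, on a finite domain, a DM who satisfies Ridout's axioms can get by with two principles exactly when his conflicts contain no odd cycle.

Under total indifference, $\to$ is transitive. Coloring then amounts to partitioning a partially ordered set into chains, which takes polynomial time. A nontrivial true preference can break transitivity, and the next result shows that no efficient substitute exists unless $\mathrm{P}=\mathrm{NP}$. The input is the entire table of choices, so the difficulty does not come from missing or compressed data.

\begin{theorem}\label{thm:hard}
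Given a strict true preference on a finite domain, the choice from every menu, and an integer $k$, it is NP-complete to decide whether there is a representation with at most $k$ justifications.
\end{theorem}

\section{What if less is observed?}\label{sec:less}
\subsection{Unobserved true preference}

Several true preferences may fit the same choices, and one might hope to save justifications by picking among them carefully. In fact one preference is always optimal. Its construction extends Ridout's canonical preference from choice functions to correspondences. Write $x\,T\,y$ if $x\in c(\{x,y\})$.

\begin{definition}[Canonical relation]
A triple $(a,b,d)$ of distinct items is a cycle if $a\,T\,b$, $b\,T\,d$, not $a\,T\,d$, and $c(\{a,b,d\})$ contains $b$ but not $a$. The links are the pairs $(a,b)$ and $(b,d)$ from cycles, together with all pairs $(x,y)$ such that $x\,T\,y$ and $y\,T\,x$. Let $Q$ be the transitive closure of the set of links. Set $x\succsim^* y$ if $x\,Q\,y$, or if $x$ and $y$ are $Q$-incomparable and $x\,T\,y$.
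\end{definition}

\begin{theorem}\label{thm:canonical}
Let $\A$ be arbitrary. If $\M$ represents $(\succsim,c)$, then $\succsim^*$ is complete and transitive, and the same set $\M$ represents $(\succsim^*,c)$.
\end{theorem}

\begin{corollary}\label{cor:unobs}\
\begin{enumerate}
\item $c$ has a representation with at most $k$ justifications, for some true preference, if and only if $\succsim^*$ is transitive and $(\succsim^*,c)$ satisfies Optimization, IUA and $k$-Consistency.
\item Suppose $|\A|=n\geq4$ and the true preference may be chosen freely. The largest number of justifications needed is $W(n-1)$ among representable choice functions, and $2W(n-2)$ among representable choice correspondences.
\end{enumerate}
\end{corollary}

\subsection{Unobserved menus}

Now let $\A$ be finite, and let $c$ be given only on a nonempty collection $\D$ of menus. A representation has to match $c$ on $\D$. IUA may have nothing to test, since $B$ and $B-a$ need not both be observed. For $Y\subseteq\A$, let
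\[S(Y):=\bigcup\{U(A): A\in\D,\ A\subseteq Y\}.\]
A justification for choosing $b$ from $A$ must rank something first in each larger set $Y$. The next axiom says that a candidate for that place remains.

\begin{axiom}[Survival]
If $A\in\D$, $b\in c(A)$ and $A\subseteq Y\subseteq\A$, then $Y\not\subseteq S(Y)\cup(A-b)$.
\end{axiom}

\begin{proposition}\label{prop:limited}\
\begin{enumerate}
\item Given $\succsim$, the data have a representation if and only if they satisfy Optimization and Survival. This can be tested in polynomial time, and $J(n,t)$ justifications then suffice.
\item If $\succsim$ is not given, it is NP-complete to decide whether a representation exists, even when every menu in $\D$ has two items.
\end{enumerate}
\end{proposition}

\section{Existing Results}\label{sec:lit}

\citet{ridout2020} is the closest paper. The model, the first two axioms, the maximal set of justifications and the use of three-item cycles all come from there. \citet{ridout2021} develops the model further, with extensions to between-subject data and information choice. \citet{lleras2021} characterize maximization over a path-independent consideration set, which on a finite domain is the same model with a strict, unobserved preference. I am not aware of an earlier sharp bound for this model, or of a characterization for every fixed number of justifications.

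More is known under total indifference. \citet{edelman1988} show that convex dimension equals the largest size of an antichain of meet-irreducible closed sets. I use their reduction in the proof of Theorem \ref{thm:bound}, and Theorem \ref{thm:k} extends their formula to an arbitrary true preference. In choice theory, \citet{kopylov2019} constructs minimal decompositions of path-independent correspondences, and \citet{dogan2021} find the minimal size for capacity-filling rules. For the worst case over all geometries, Sperner's theorem gives the upper bound $W(n)$, while examples with one constrained item give the lower bound $W(n-1)$; see \citet{eppstein2006,eppstein2008}. My lower bound is that construction with up to $t$ constrained items. The main new step is the matching upper bound, Lemma \ref{lem:sperner}. Its proof builds on the permutation-counting method associated with \citet{lubell1966} and the set-pair inequality of \citet{bollobas1965}. Here the set of competing items depends on the random permutation.

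\citet{kalai2002} also count rationales, but require only that each choice be first in one of them. In their model $n-1$ orders always suffice. The number is exponential here because an order adopted for one menu becomes available on every other menu, where it may excuse something the DM was seen to forgo. \citet{apesteguia2010} study the complexity of minimization in the model of \citeauthor{kalai2002}. Finally, the test in Proposition \ref{prop:limited} applies the enumeration method of \citet{declippel2021}, which builds an order one item at a time.

\section{Further Work}

Theorem \ref{thm:bound} finds the largest number of justifications but does not describe all the behaviors that attain it. The examples that do attain it involve menus containing about half the domain. Experiments use much smaller menus, and it would be useful to know the sharp bound when only menus of a given size must be explained.

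I have also placed no structure on justifications beyond dominance. The proofs repeatedly join the top of one justification to the remainder of another, an operation that does not preserve expected utility. Counting justifications in Ridout's expected-utility model will take a different argument.

\appendix
\section{Proofs}

\subsection{Preliminaries}

The domain is finite unless stated otherwise. A \emph{chain} is a family of pairwise nested sets, and an \emph{antichain} is a family in which no set contains another. I use two classical facts. A finite family whose largest antichain has $w$ members can be partitioned into $w$ chains \citep{dilworth1950}. An antichain of subsets of an $r$-element set has at most $W(r)$ members \citep{sperner1928}.

An order $\sigma$ is \emph{admissible} if $\sigma(A)\notin U(A)$ for every observed menu $A$. It \emph{supports} $(b,A)$ if $\sigma(A)=b$. The first two lemmas hold for any nonempty collection $\D$ of observed menus.

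\begin{lemma}\label{lem:basic}
Assume Optimization. Then $\M$ is a representation if and only if all its members are admissible and every pair $(b,A)$ with $b\in c(A)$ is supported by one of them.
\end{lemma}

\begin{proof}
The conditions say that $c(A)\subseteq M(A)\subseteq A\setminus U(A)$. This is clearly necessary. It is sufficient because the items of $c(A)$ are mutually indifferent, and every other item of $A\setminus U(A)$ is strictly worse.
\end{proof}

\begin{lemma}\label{lem:survival}
A representation exists if and only if Optimization and Survival hold.
\end{lemma}

\begin{proof}
Optimization is clearly necessary. Suppose an admissible $\sigma$ supports $(b,A)$, and let $Y\supseteq A$. The item $\sigma(Y)$ is first in every subset of $Y$ that contains it, so it lies in neither $S(Y)$ nor $A-b$. Thus Survival is necessary.

Conversely, Survival implies $S(Y)\neq Y$ for all nonempty $Y$: apply it to an observed menu inside $Y$, or note that $S(Y)=\emptyset$ if there is none. Fix $b\in c(A)$ and build an order from the top. When the set of unplaced items is $Y$, place next an item of $Y\setminus S(Y)$, taken outside $A-b$ if $A\subseteq Y$. Survival makes this possible. The first item of any menu is placed while that menu is still contained in $Y$. Hence the order is admissible and supports $(b,A)$. Now apply Lemma \ref{lem:basic}.
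\end{proof}

From here until the proof of Proposition \ref{prop:limited}, all menus are observed. IUA implies
\begin{equation}\label{eq:trunc}
c(A\cap L(x))=c(A)\qquad\text{whenever } x\succsim b\text{ for all }b\in c(A).
\end{equation}
Indeed, any item of $A$ strictly better than $x$ lies in $U(A)$. Deleting it leaves choice unchanged, and the step can be repeated.

The next lemma is Ridout's theorem for finite domains. I include a short proof, whose middle step is Ridout's transitivity argument for exclusion.

\begin{lemma}\label{lem:exist}
A representation exists if and only if Optimization and IUA hold. In that case the set $\M^*$ of all admissible orders is a representation.
\end{lemma}

\begin{proof}
If $a\in U(A)$ and $B\supseteq A$, no admissible order ranks $a$ first in $B$. So $M(B-a)=M(B)$ in any representation, and IUA is necessary.

Now assume the axioms. I claim that $e\in S(Y-a)$ whenever $a,e\in S(Y)$ are distinct. Take $A,E\subseteq Y$ with $a\in U(A)$ and $e\in U(E)$. By (\ref{eq:trunc}), we may assume $A\subseteq L(a)$ and $E\subseteq L(e)$. If $a\notin E$, the claim is immediate. Otherwise $A\cup E\subseteq L(e)$, and IUA gives
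\[c((A\cup E)-a)=c(A\cup E)=c((A\cup E)-e).\]
So $e\in U((A\cup E)-a)$, which proves the claim.

By the claim and IUA, any subset of $S(Y)$ can be deleted from $Y$, one item at a time, without changing choice. Suppose Survival fails at $A$, $b$ and $Y$. Then $Y\setminus A\subseteq S(Y)$, so $b\in c(A)=c(Y)$. But also $b\in S(Y)$, so $c(Y)=c(Y-b)$, a contradiction. Lemmas \ref{lem:survival} and \ref{lem:basic} finish the proof.
\end{proof}

A \emph{top segment} of an order is the set of its first $i$ items, for some $i\geq0$. Given orders $\sigma,\tau$ and a top segment $P$ of $\sigma$, their \emph{splice} at $P$ lists $P$ as in $\sigma$ and then the remaining items as in $\tau$. Its first item in a menu $A$ is $\sigma(A)$ if $A$ meets $P$, and $\tau(A)$ otherwise. Hence $\M^*$ is closed under splicing.

Let $\N$ be any nonempty set of orders closed under splicing. Call a set \emph{feasible} if it is a top segment of a member of $\N$. The feasible sets form an antimatroid, and have the following standard properties.

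\begin{lemma}\label{lem:feasible}\
\begin{enumerate}
\item The union of two feasible sets is feasible.
\item The sets in any chain of feasible sets are top segments of a single member of $\N$.
\item If $P\subsetneq P'$ are feasible, then $P+x$ is feasible for some $x\in P'\setminus P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be top segments of $\sigma$ and $\tau$. The splice at $P$ has $P\cup P'$ as a top segment, and keeps every top segment of $\sigma$ contained in $P$. This gives part 1, and part 2 by induction up the chain. Part 3 follows from part 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Fix $\N$ as above. A \emph{path with endpoint $a$} is a minimal feasible set containing $a$. If such a path $P$ is a top segment of $\sigma\in\N$, minimality forces $a$ to come last in $P$ under $\sigma$. Thus $P-a$ is feasible.

\begin{lemma}\label{lem:sperner}
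Every antichain $\mathcal{P}$ of paths has at most $\max_{1\leq m\leq n} m\,W(n-m)$ members.
\end{lemma}

\begin{proof}
For $P\in\mathcal{P}$, let $a_P$ be its endpoint and let $P^-:=P-a_P$. Call a set \emph{safe} if it is feasible and contains no member of $\mathcal{P}$. Since $\mathcal{P}$ is an antichain, every feasible subset of $P^-$ is safe. For a safe set $V$, the \emph{eligible} items are
\[\Lambda(V):=\{x\notin V: V+x\text{ is safe}\}.\]

Draw a uniformly random permutation $\pi$ of $\A$. The \emph{walk} starts at $V_0=\emptyset$, obtains $V_{i+1}$ by adding the $\pi$-earliest item of $\Lambda(V_i)$, and stops when no item is eligible.

For each $P\in\mathcal{P}$, define also a \emph{restricted walk}. It starts at $V^P_0=\emptyset$ and adds the $\pi$-earliest item of $\Lambda(V^P_i)\cap P^-$ at each step. By part 3 of Lemma \ref{lem:feasible}, it reaches $P^-$ after $|P^-|$ steps. Let
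\[R_P:=\bigcup_{0\leq i<|P^-|}\Lambda(V_i^P).\]
This random set contains $P^-$. Let $E_P$ be the event that, in $\pi$, every item of $P^-$ precedes every item of $R_P\setminus P^-$.

The restricted walk, and hence $R_P$, depends only on the relative order of $P^-$ in $\pi$. Conditional on that relative order, $R_P$ is a fixed set, and the positions that $P^-$ occupies within it are uniformly distributed. So $E_P$ has conditional probability $\binom{|R_P|}{|P^-|}^{-1}$. This includes the case $P^-=R_P=\emptyset$. Therefore
\begin{equation}\label{eq:count}
|\mathcal{P}|=\mathbb{E}\left[\sum_{P\in\mathcal{P}}\mathbf{1}_{E_P}\binom{|R_P|}{|P^-|}\right].
\end{equation}

It remains to bound the sum for a fixed $\pi$. Let $P_1,\dots,P_m$ be the paths whose events occur. We may assume $m\geq1$. Three observations apply to each $P$ among them.

First, $V_i=V_i^P$ for all $i\leq|P^-|$. For $i<|P^-|$, the set $\Lambda(V_i^P)$ lies in $R_P$ and meets $P^-$. On $E_P$ its earliest item therefore belongs to $P^-$, so by induction the two walks take the same steps.

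Second, $a_P$ is the endpoint of no other path in the list. The sets $P_1^-,\dots,P_m^-$ all lie on the walk, so they are nested. Two of the paths with a common endpoint would then be nested too.

Third, $a_P$ is not eligible at any state $V_i$ of the walk. If $V_i\subsetneq P^-$, then $V_i+a_P$ is a proper subset of $P$ containing $a_P$, so it is not feasible. Otherwise $V_i\supseteq P^-$, and $V_i+a_P$ contains $P$, so it is not safe.

By the first observation, each $R_{P_j}$ consists of items that are eligible at some state of the walk. By the other two, it omits the $m$ distinct items $a_{P_1},\dots,a_{P_m}$. So $|R_{P_j}|\leq n-m$ for every $j$, and the sum in (\ref{eq:count}) is at most $m\,W(n-m)$.
\end{proof}

Next I verify (\ref{eq:J}). The ratio $W(r)/W(r-1)$ equals $2$ for even $r$ and $2r/(r+1)$ for odd $r$. It is at most $2$, and it is at least $3/2$ when $r\geq2$. Hence $m\,W(n-m)$ weakly rises from $m=1$ to $m=2$, and is nonincreasing on $2\leq m\leq n-1$. Its value at $m=n$ is $n$, and $n\leq 2(n-2)\leq 2W(n-2)$ for $n\geq4$. The cases $n\leq3$ are immediate.

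\begin{lemma}\label{lem:reduce}
Every representation $\N$ that is closed under splicing contains a representation with at most $J(n,t)$ members.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, it suffices to select members of $\N$ that support all choices. If $b\in c(A)$, some member of $\N$ supports $(b,A)$, so there is a feasible set $F$ with $F\cap A=\{b\}$.

\emph{Case $t\geq2$.} Partition the paths into as few chains as possible. For each chain, select a member of $\N$ that has all its sets as top segments. The set $F$ contains a path $P$ with endpoint $b$, and the order selected for $P$ supports $(b,A)$. By Dilworth's theorem and Lemma \ref{lem:sperner}, at most $J(n,n)$ orders are selected. This equals $J(n,t)$ unless $n=3$ and $t=2$.

In that remaining case, we are done unless three paths form an antichain. They would be the three pairs or the three singletons. A pair that is a path contains exactly one feasible singleton, which cannot be true of all three pairs. So all singletons are feasible. By Lemma \ref{lem:feasible}, $\N$ contains every order, and $c$ simply maximizes $\succsim$. The two orders that break the tie at the top of $\succsim$ then form a representation.

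\emph{Case $t=1$.} Let $z$ be the best alternative. By the theorems of Sperner and Dilworth, the family $\{P-z:P\text{ feasible}\}$ can be partitioned into at most $W(n-1)$ chains. For $V$ in this family, let $\widehat V:=V+z$ if that set is feasible, and $\widehat V:=V$ otherwise. In both cases $\widehat V$ is feasible. If $V\subseteq V'$ and $V+z$ is feasible, then so is $(V+z)\cup\widehat{V'}=V'+z$. The map $V\mapsto\widehat V$ therefore sends chains to chains. Select a member of $\N$ for each image chain, as above.

For $V=F-z$ we have $F\subseteq\widehat V\subseteq F+z$. The order $\tau$ selected for $\widehat V$ thus has $\tau(A)\in\{b,z\}$. If $\tau(A)=z$, then $z$ is justified in $A$, so $c(A)=\{z\}$ and $b=z$. In either case $\tau$ supports $(b,A)$.
\end{proof}

Part 1 of the theorem follows from Lemma \ref{lem:exist} and Lemma \ref{lem:reduce} with $\N=\M^*$.

For part 2, take $m\leq t$ attaining the maximum in $J(n,t)$. Let $Z$ be a set of $m$ best alternatives, let $Y:=\A\setminus Z$, and let $h:=\lfloor|Y|/2\rfloor$. Let $\M_0$ consist of the orders in which no item of $Z$ is above more than $h$ items of $Y$. Let $c$ be generated by $\succsim$ and $\M_0$. It satisfies the axioms by Lemma \ref{lem:exist}.

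Take $z\in Z$ and $H\subseteq Y$ with $|H|=h$. An order that lists $Y\setminus H$, then $z$, then $Z-z$, then $H$ belongs to $\M_0$. So $z\in c(Z\cup H)$, and any representation contains an order $\sigma$ supporting $(z,Z\cup H)$. For $y\in Y\setminus H$ we have $z\in U(H+y+z)$, so $\sigma$ must rank $y$ above $z$. Thus $\sigma$ determines the pair $(z,H)$: the item $z$ is $\sigma(Z)$, and $H$ is the set of items of $Y$ below it. There are $m\,W(n-m)$ such pairs, so there are at least that many justifications. \qed

\subsection{Proof of Corollary \ref{cor:dom}}

By Lemma \ref{lem:basic}, the admissible orders that respect $\succ_D$ form a representation. A splice ranks each pair as one of its two parents does, so this set is closed under splicing. Apply Lemma \ref{lem:reduce}. \qed

\subsection{Proof of Theorem \ref{thm:k}}

First let $\A$ be finite, and assume Optimization and IUA.

\emph{A representation yields a coloring.} Color each critical choice by a justification that supports it. Suppose $\sigma$ supports distinct critical choices $(b,B)$ and $(b',B')$, labeled so that $b$ is weakly above $b'$ in $\sigma$. In the menu $B\cup(B'\cap L(b))$, the item $b$ is both $\sigma$-first and $\succsim$-best, so it is chosen. Maximality of $B$ gives $B'\cap L(b)\subseteq B$. If $b=b'$, this says $B'\subseteq B$, and maximality of $B'$ makes the two choices equal. So $b$ is strictly above $b'$, which implies $b\notin B'$. Hence $(b,B)\to(b',B')$, and the two do not conflict.

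\emph{A coloring yields a representation.} Feasibility now refers to $\M^*$. For a critical choice $r=(b,B)$, let $P_r:=(L(b)\setminus B)+b$. Then
\begin{equation}\label{eq:arrow}
P_r\cap B=\{b\},\qquad\text{and}\qquad r\to(b',B')\iff P_r\cap B'=\emptyset.
\end{equation}

I claim that $P_r$ is feasible. Take $\sigma\in\M^*$ supporting $r$. The items of $L(b)$ weakly below $b$ in $\sigma$ form a menu that contains $B$ and from which $b$ is chosen. By maximality, that menu is $B$. Obtain $\sigma'$ by moving $L(b)$ to the top of $\sigma$, keeping the order within $L(b)$ and within its complement. Then $P_r$ is a top segment of $\sigma'$.

Suppose $\sigma'$ is not admissible, so that $a=\sigma'(A)\in U(A)$ for some $A$. By (\ref{eq:trunc}), we may assume $A\subseteq L(a)$. If $a\in L(b)$, then $A\subseteq L(b)$. If $a\notin L(b)$, then $A$ is disjoint from $L(b)$, since $a$ is $\sigma'$-first in $A$. In both cases $\sigma(A)=\sigma'(A)$, contradicting the admissibility of $\sigma$. This proves the claim.

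Next, $\to$ is acyclic. It has no loops, by (\ref{eq:arrow}). Suppose $r\to(b',B')\to(b'',B'')$ and $b'\succsim b''$. Then $B''\subseteq L(b')$, so $B''\subseteq B'$, and (\ref{eq:arrow}) gives $r\to(b'',B'')$. Any directed cycle could therefore be shortened by skipping a vertex whose item is $\succsim$-best, until a loop remained.

It follows that each color class can be listed as $r_1,\dots,r_p$, with $r_i=(b_i,B_i)$, so that $r_i\to r_j$ whenever $i<j$. The sets $P_{r_1}\cup\dots\cup P_{r_j}$ form a chain of feasible sets, and by (\ref{eq:arrow}) the $j$th meets $B_j$ exactly in $b_j$. Lemma \ref{lem:feasible} gives one admissible order that supports the whole class.

These orders, one per class, support every choice. If $b\in c(A)$, then by (\ref{eq:trunc}) there is a critical choice $(b,B)$ with $A\cap L(b)\subseteq B$. Let $\sigma$ be the order for its class. Since $A\setminus L(b)\subseteq U(A)$, admissibility gives $\sigma(A)\in L(b)$, and so $\sigma(A)=b$. By Lemma \ref{lem:basic}, we have a representation. The least number of justifications is thus the chromatic number.

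\emph{Arbitrary domains.} A representation restricts to each finite $Y\subseteq\A$, so the three axioms are necessary. For sufficiency, view the $k$-tuples of orders on $\A$ as a closed subset of the compact space $(\{0,1\}^{\A\times\A})^k$. For finite $Y$, let $C_Y$ be the set of tuples that generate $c$ on all menus in $Y$. This set is closed. It is nonempty by the finite case, since orders on $Y$ extend to $\A$ and may be repeated. Also $C_{Y\cup Y'}\subseteq C_Y\cap C_{Y'}$. By compactness, some tuple lies in every $C_Y$, and it is a representation. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

Optimization and IUA can be checked, and the conflict graph built, in time polynomial in the size of the table. So the problem is in NP by Theorem \ref{thm:k}.

For hardness, I use Proposition 5.1 of \citet{custic2014}: given a 6-regular tripartite graph $G$ with parts $V_1,V_2,V_3$ of size $q$, it is NP-complete to decide whether its vertices can be partitioned into $q$ triangles. Delete the edges that lie in no triangle. We may assume that no vertex is then isolated, since otherwise the answer is no. The letters $u,v,w$ denote vertices of $V_1,V_2,V_3$ respectively.

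\emph{Codes.} To keep the table small, the domain must have $O(\log q)$ items. Greedily give each vertex $s$ a label $\lambda(s)$ so that distinct vertices within distance four have different labels. Degrees are bounded, so a constant number of labels suffices. Give the vertices distinct binary names $s_1\dots s_\ell$, where $\ell=\lceil\log_2 3q\rceil$. Let $Y$ be the set of all triples (label, position, bit), and put
\[K(s):=\{(\lambda(s),i,s_i):1\leq i\leq\ell\},\qquad K(N):=\bigcup_{s\in N}K(s).\]
If the vertices of $N$ have distinct labels, then $K(s)\subseteq K(N)$ if and only if $s\in N$. Let $Z$ be a disjoint copy of $Y$, with corresponding codes $K'$.

Let $N_u:=\{u\}$. Let $N_v$ consist of $v$ and its neighbors in $V_1$. Let $N_w$ consist of $w$ and the members of $N_v$ for all its neighbors $v\in V_2$. Let $N'_w$ be the set of neighbors of $w$ in $V_1$. Within each of these sets, labels are distinct.

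\emph{The choice function.} Let $\A:=\{a,b,d,e\}\cup Y\cup Z$, with a strict preference satisfying $a\succ b\succ Z\succ d\succ e\succ Y$. Call the items other than $a,b,d$ \emph{free}. Give each vertex $s$ a set $P_s$ and a head $h(s)$:
\begin{align*}
P_u&:=\{a\}\cup K(u)\cup K'(u), & h(u)&:=a,\\
P_v&:=\{d\}\cup K(N_v), & h(v)&:=d,\\
P_w&:=\{b,d\}\cup K(N_w)\cup K'(N'_w), & h(w)&:=b.
\end{align*}
Note that $P_s\subseteq L(h(s))$, and that sets with the same head are not nested. Let $\M$ consist of the orders in which, for each $x\in\{a,b,d\}$, the items weakly above $x$ include some $P_s$ with $h(s)=x$. Let $c$ be generated by $\succ$ and $\M$.

Any order that lists the free items first and then $d,b,a$ is in $\M$. Also, each $P_s$ is a top segment of a member of $\M$. To see this, list the free items of $P_s$, then its other items, then the remaining free items, then the rest, always taking non-free items in the order $d,b,a$. This works for $P_w$ because $P_w\supseteq P_v$ for a neighbor $v$ of $w$.

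Now let $x\in B\subseteq L(x)$. If $x$ is free, then $x$ is chosen from $B$. Otherwise, $x$ is chosen from $B$ exactly when $B\cap P_s=\{x\}$ for some $s$ with head $x$. By (\ref{eq:trunc}), the choice from any menu $A$ is the best $x\in A$ that is chosen from $A\cap L(x)$. The table has $2^{O(\log q)}$ entries, so it can be written down in time polynomial in $q$.

\emph{The conflict graph.} By the last paragraph, the critical choices are $(x,L(x))$ for free $x$, and one choice $r_s$ with item $h(s)$ and $P_{r_s}=P_s$ for each vertex $s$. By (\ref{eq:arrow}),
\[r_s\to r_{s'}\iff P_s\cap L(h(s'))\subseteq P_{s'}-h(s').\]
Looking at the items in $Y$, this requires $s\in N_{s'}$. For distinct vertices, only three cases remain.
\begin{itemize}
\item $r_u\to r_v$ holds if and only if $u\in N_v$.
\item $r_v\to r_w$ holds if and only if $N_v\subseteq N_w$.
\item $r_u\to r_w$ holds if and only if $u\in N_w\cap N'_w$.
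\end{itemize}
Each condition is equivalent to adjacency in $G$. For the third, this uses the fact that every edge lies in a triangle. So distinct $r_s$ and $r_{s'}$ conflict exactly when $s$ and $s'$ are not adjacent.

The critical choices of free items do not conflict with one another, since $(x,L(x))\to(x',L(x'))$ when $x\succ x'$. But $(e,L(e))$ conflicts with every $r_s$, because $e$ belongs to the menu of $r_s$ and $P_s$ meets $L(e)$. The chromatic number is therefore one more than the least number of cliques that partition $G$. Cliques have at most three vertices. Hence $q+1$ justifications suffice if and only if $G$ can be partitioned into triangles. \qed

\subsection{Proof of Theorem \ref{thm:canonical}}

Write $x\triangleright y$ if every member of $\M$ ranks $x$ strictly above $y$. This relation is transitive. Say that $x$ \emph{beats} $y\neq x$ if $c(\{x,y\})=\{x\}$. If $x\triangleright y$, then $x$ beats $y$. If $x$ and $y$ are $\triangleright$-incomparable, then $T$ and $\succsim$ agree on $\{x,y\}$.

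\emph{Step 1: $x\,Q\,y$ implies $x\succsim y$.} It suffices to check links. For pairs with $x\,T\,y$ and $y\,T\,x$, use Optimization. Let $(a,b,d)$ be a cycle. Since $b$ is chosen from the triple and $a\,T\,b$, the items $a$ and $b$ are $\triangleright$-incomparable. So $a\succsim b$. As $a$ is not chosen from the triple, it is not justified there. This rules out $b\triangleright d$, because some justification ranks $a$ above $b$. Also $b\,T\,d$ rules out $d\triangleright b$. Hence $b\succsim d$.

\emph{Step 2: if $T$ is intransitive on a three-item set, then $Q$ and $\succsim$ agree on that set.} No item of the set beats both others or is beaten by both, since $T$ would then be transitive. Because $T$ differs from $\succsim$, the items can be named $a,b,d$ so that $d\triangleright a$ and $a\succsim d$. If $b\triangleright d$ or $b\triangleright a$, then $a$ is beaten by both others. If $a\triangleright b$ or $d\triangleright b$, then $d$ beats both. So $b$ is $\triangleright$-incomparable to $a$ and to $d$.

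If $b\succ a$, then $b$ beats both others, and if $d\succ b$, then $d$ does. Hence $a\succsim b\succsim d$. In the triple, $a$ is not justified, while $b$ is justified by any member of $\M$ that ranks it above $d$. So $(a,b,d)$ is a cycle, and $a\,Q\,b\,Q\,d$. If $a\sim b$ or $b\sim d$, the reversed pair is a link as well. With Step 1, this proves the statement.

\emph{Step 3: if $u\,Q\,v$, $w\,T\,u$, and $w$ is $Q$-incomparable to both $u$ and $v$, then $w\,T\,v$.} Take a sequence $u=x_0,\dots,x_p=v$ whose consecutive pairs are links. Every link satisfies $x_i\,T\,x_{i+1}$. The item $w$ is $Q$-incomparable to each $x_i$, since otherwise $w\,Q\,v$ or $u\,Q\,w$. By Step 2, $T$ is transitive on $\{w,x_i,x_{i+1}\}$. Induction gives $w\,T\,x_i$ for all $i$.

\emph{Step 4: $\succsim^*$ is complete and transitive.} Completeness follows from that of $T$. A failure of transitivity gives distinct items with $x\succsim^*y\succsim^*z\succsim^*x$, where not all three steps belong to $Q$. In a step outside $Q$, the two items are $Q$-incomparable and the first beats the second. If two steps belong to $Q$, the remaining pair is $Q$-comparable, a contradiction. If exactly one does, Step 3 is contradicted. If none does, Step 2 is contradicted.

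\emph{Step 5: $\succsim^*$ and $\succsim$ agree on each $M(A)$.} Any $x,y\in M(A)$ are $\triangleright$-incomparable, so $T$ and $\succsim$ agree on them. If $x\sim y$, both $(x,y)$ and $(y,x)$ are links, so $x\sim^*y$. If $x\succ y$, then neither $y\,T\,x$ nor, by Step 1, $y\,Q\,x$. So $x\succ^*y$. Hence $\M$ represents $(\succsim^*,c)$. \qed

\subsection{Proof of Corollary \ref{cor:unobs}}

Part 1 combines Theorems \ref{thm:k} and \ref{thm:canonical}. The upper bounds in part 2 follow from Theorem \ref{thm:bound}. For a choice function, note that ties in the true preference can be broken without changing any choice, so we may take $t=1$.

For the lower bounds, use the example built from $\M_0$ in the proof of Theorem \ref{thm:bound}. Take $m=1$ and a strict preference for functions, and $m=t=2$ for correspondences. Since $n\geq4$, we have $h\geq1$, so each pair is ranked both ways within $\M_0$. Step 5 above, applied to two-item menus, gives ${\succsim^*}={\succsim}$. By Theorem \ref{thm:canonical}, a representation under any true preference is also one under $\succsim$. It therefore has at least $m\,W(n-m)$ members. \qed

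\subsection{Proof of Proposition \ref{prop:limited}}

The characterization in part 1 is Lemma \ref{lem:survival}. To test it, check Optimization and run the construction in that lemma once for each observed pair $(b,A)$. If a run gets stuck, Survival fails. If none does, the resulting orders form a representation. For the bound, use a representation to extend $c$ to all menus, and apply Theorem \ref{thm:bound}.

The problem in part 2 is in NP, since one can guess $\succsim$ and use part 1. For hardness, I reduce from Cyclic Ordering, which is NP-complete \citep{galil1977}. An instance is a finite set with a list of ordered triples of distinct elements. The question is whether some total order satisfies $x>y>z$, $y>z>x$ or $z>x>y$ for every listed triple $(x,y,z)$.

For the $i$th triple $(x,y,z)$, add new copies $x_i,y_i,z_i$ to the set. In the data, both items are chosen from each of $\{x,x_i\}$, $\{y,y_i\}$ and $\{z,z_i\}$. In addition, $x_i$ beats $y_i$, $y_i$ beats $z_i$, and $z_i$ beats $x_i$.

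In any representation, each copy is indifferent to its original. The justifications can be unanimous on at most one of the three pairs of copies, since unanimity on two would reverse the choice from the third. The choices from the other two pairs reflect strict true preferences. So breaking the ties in $\succsim$ solves the instance.

Conversely, take a solution as the true preference, and make each copy indifferent to its original. Let $\M$ consist of all orders that, for each triple, put its worst copy above its best copy. These constraints concern disjoint pairs, so the justifications are unanimous on no other pair. Then $\M$ generates the data. \qed

\end{document}
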